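# An elementary proof that no infinite-dimensional Banach space is a universal range for RSE operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, del Río, Fovelle, Jung and Martín proved that there is a Banach space $X$ such that, for every infinite-dimensional Banach space $Y$, the range strongly exposing operators are not dense in $\mathcal L(X,Y)$. We give a short proof that quotes no results. It uses the triangle inequality, the divergence of the harmonic series and one maximal determinant. We also shorten the proofs of their two theorems on operators from $L_1(\mu)$.

## 1. Introduction

Banach spaces are real or complex, and $B_X$ is the closed unit ball of $X$. Following [4], an operator $S\in\mathcal L(X,Y)$ is *range strongly exposing* (RSE) *at* a unit vector $x$ if the following holds: whenever $x_j\in B_X$ and $\|Sx_j\|\to\|S\|$, some subsequence of $(Sx_j)$ converges to $\theta Sx$ for a scalar $\theta$ with $|\theta|=1$. We write $\operatorname{RSE}(X,Y)$ for the set of operators that are RSE at some point.

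**Theorem 1.** *There is a separable Banach space $X$ such that, for every infinite-dimensional Banach space $Y$, some $T\in\mathcal L(X,Y)$ satisfies*
$$\|T-S\|\ge \tfrac13\qquad\text{for all } S\in \operatorname{RSE}(X,Y).$$

This is the main non-density theorem of Choi, del Río, Fovelle, Jung and Martín [4, Theorem 3.1] at full strength, including the independence of $X$ from $Y$.

### Previous work

Lindenstrauss [8] used segments in the unit sphere of the domain to show that norm-attaining operators into a strictly convex space need not be dense. Gowers [7] proved such non-density for the ranges $\ell_p$, $1<p<\infty$. Aguirre [2] proved it for all infinite-dimensional uniformly convex ranges, and Acosta [1] for all infinite-dimensional strictly convex ranges.

The only earlier proof of Theorem 1 that I know is the one in [4], which adapts Acosta's argument. It rests on three inputs.

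1. **Acosta's space.** This is a predual of the sequence space normed by $\|(1-w)z\|_\infty+\|wz\|_1$, for a weight $w\in\ell_2\setminus\ell_1$. The duality, a description of the unit ball as a closed convex hull, and the existence of coordinate segments through every point of the sphere are imported from [1, Lemmas 2.1 and 2.2].
2. **The Dvoretzky–Rogers theorem** on unconditionally convergent series whose terms have prescribed norms, together with the bounded multiplier property of such series.
3. **Strong exposure.** If $S$ is RSE at $x$, then $Sx$ is a strongly exposed point of $\overline{S(B_X)}$ [4, Lemma 2.9].

### What is new

The contribution is a proof that needs none of these inputs. The main change is the domain. We use a sequence space whose unit ball is given by the single inequality
$$\sum_n\Big(|x_n|-\frac1n\Big)_+\le 1,\qquad t_+=\max(t,0).$$
Both properties needed of the domain can be read off this inequality. A coordinate with $|x_n|<1/n$ can be moved in either direction without leaving the ball. Also, every point of the ball is an element of $B_{\ell_1}$ plus a sequence dominated by $(1/n)$. No dual space or convex hull is involved.

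Input 2 is replaced by a finite-dimensional estimate proved in a few lines (Lemma 3). Input 3 is replaced by the triangle inequality (Lemma 2).

The underlying ideas have precedents. Playing segments in the domain against Dvoretzky–Rogers vectors in the range is Acosta's strategy. Our norm is of the familiar $L_1+L_\infty$ type, and its formula resembles that of the norm used by Gowers. Lemma 2 is [4, Lemma 3.3] with a direct proof. Lemma 3 is a weak form of the Dvoretzky–Rogers lemma and uses their idea of an ellipsoid of maximal volume [6].

Section 2 contains the entire proof. Section 3 is a supplement on $L_1(\mu)$.

## 2. Proof of Theorem 1

**Lemma 2.** *If $S$ is RSE at $x$, then $\|Sx\|=\|S\|$, and $Sz=0$ whenever $x+z$ and $x-z$ lie in the unit ball.*

*Proof.* The first claim follows by applying the definition to a maximizing sequence. The vectors $S(x\pm z)$ have norm at most $\|S\|$ and midpoint $Sx$, so both have norm $\|S\|$. The definition, applied to constant sequences, gives $S(x\pm z)=\theta_\pm Sx$ with $|\theta_\pm|=1$. If $S\ne0$, adding these equations gives $\theta_++\theta_-=2$. Hence $\theta_\pm=1$ and $Sz=0$. ∎

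**Lemma 3.** *If $\dim Y\ge 2m$, there are $y_1,\dots,y_m\in Y$ with $\frac13\le\|y_i\|\le1$ such that*
$$\Big\|\sum_i a_iy_i\Big\|\le\Big(\sum_i|a_i|^2\Big)^{1/2}\qquad\text{for all scalars }a_i.$$

*Proof.* Fix a $2m$-dimensional subspace $F\subseteq Y$ and a basis of $F$. Among the linear maps $u:\ell_2^{2m}\to F$ with $\|u\|\le1$, choose by compactness one that maximizes $|\det u|$. The maximum is positive.

Let $P$ be any orthogonal projection of rank $m$ on $\ell_2^{2m}$. The map
$$D=\tfrac12(I-P)+2P=\tfrac12I+\tfrac32P$$
has determinant $1$. So $\|uD\|\ge1$, since otherwise $uD/\|uD\|$ would contradict maximality. Thus
$$1\le\|uD\|\le\tfrac12+\tfrac32\|uP\|,$$
that is, $\|uP\|\ge\frac13$.

Hence every $m$-dimensional subspace of $\ell_2^{2m}$ contains a unit vector $v$ with $\|uv\|\ge\frac13$. Choose such vectors $v_1,\dots,v_m$ successively, each orthogonal to its predecessors, and put $y_i=uv_i$. The upper estimates follow from $\|u\|\le1$. ∎

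### The space

For a scalar sequence $x=(x_n)_{n\ge1}$ put
$$\|x\|=\sup_{A\subset\mathbb N\text{ finite}}\ \frac{\sum_{n\in A}|x_n|}{1+\sum_{n\in A}1/n}.$$
The sequences of finite norm form a Banach space. Indeed, a Cauchy sequence converges coordinatewise, and then in norm because each quotient involves only finitely many coordinates.

Let $X$ be the closure of the finitely supported sequences in this space. The coordinate vectors satisfy $\|e_n\|\le1$. The condition $\|x\|\le1$ says that $\sum_{n\in A}(|x_n|-1/n)\le1$ for all finite $A$. Therefore
$$\|x\|\le1\iff\sum_{n}\Big(|x_n|-\frac1n\Big)_+\le1.\tag{1}$$

### The operator

Let $Y$ be infinite-dimensional. For each $k\ge0$, apply Lemma 3 with $m=2^k$, and label the resulting vectors $y_n$, $2^k\le n<2^{k+1}$.

Let $x\in B_X$ be finitely supported. By (1), truncating $x_n$ at modulus $1/n$ gives $x_n=a_n+b_n$ with $|a_n|\le1/n$ and $\sum|b_n|\le1$. Hence
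$$\Big\|\sum_nx_ny_n\Big\|\le\sum_n|b_n|+\sum_{k\ge0}\Big(\sum_{2^k\le n<2^{k+1}}\frac1{n^2}\Big)^{1/2}\le1+\sum_{k\ge0}2^{-k/2}<5.$$
So $Te_n=y_n$ defines an operator $T\in\mathcal L(X,Y)$.

### The distance estimate

Let $S\in\mathcal L(X,Y)$ be RSE at $x$. Choose a finitely supported $v$ with $\|x-v\|<\frac12$. Since the harmonic series diverges, there is a finite set $A$, disjoint from the support of $v$, with $h:=\sum_{n\in A}1/n\ge1$. Then
$$\sum_{n\in A}|x_n|\le(1+h)\|x-v\|<\frac{1+h}2\le\sum_{n\in A}\frac1n.$$
So $\delta:=1/n-|x_n|$ is positive for some $n\in A$.

Replacing $x$ by $x\pm\delta e_n$ does not change the sum in (1), so $x\pm\delta e_n\in B_X$. Lemma 2 gives $Se_n=0$, and therefore
$$\|T-S\|\ge\|(T-S)e_n\|=\|y_n\|\ge\tfrac13.$$
This proves Theorem 1. ∎

**Remark (Acosta's theorem).** If $Y$ is strictly convex, Lemma 2 holds for every $S$ that attains its norm at $x$, because $S(x+z)$, $S(x-z)$ and their midpoint have the same norm. So the same proof shows that the norm-attaining operators from $X$ into any infinite-dimensional strictly convex space are not dense, which is the theorem of [1].

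**Remark (the best constant).** Fix $K$, and define $T$ instead by $Te_n=0$ for $n<2^K$ and $Te_n=y_n/\|y_n\|$ for $n\ge2^K$. The same estimate gives $\|T\|\le1+3\sum_{k\ge K}2^{-k/2}$. Choosing $A$ beyond $2^K$ gives $\|T-S\|\ge1$ for every RSE operator $S$. Thus $\operatorname{dist}(T,\operatorname{RSE}(X,Y))/\|T\|$ can be arbitrarily close to $1$. It never exceeds $1$, since the zero operator is RSE.

## 3. Supplement: operators on $L_1(\mu)$

We give short proofs of [4, Theorems 3.5 and 3.10], which extend results of Uhl [9].

A *slice* of a set is a nonempty intersection of the set with an open half-space. An operator $T:Z\to Y$ is a *strong Radon–Nikodým operator* if every nonempty subset of $\overline{T(B_Z)}$ has slices of arbitrarily small diameter. Every operator into a space with the Radon–Nikodým property (RNP) is of this kind.

**Theorem 4** ([4]). *Let $(\Omega,\Sigma,\mu)$ be a finite measure space with $\mu(\Omega)>0$, and let $Y$ be a Banach space.*

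*(a) Every strong Radon–Nikodým operator $T:L_1(\mu)\to Y$ is a norm limit of RSE operators $S$ with $S(B_{L_1})\subseteq2\,T(B_{L_1})$.*

*(b) If $\mu$ is not purely atomic and $\operatorname{RSE}(L_1(\mu),Y)$ is dense in $\mathcal L(L_1(\mu),Y)$, then $Y$ has the RNP.*

For (a) we use Uhl's idea of enlarging the operator on one set. Unlike [4], we need neither a representing density nor the existence of strongly exposed points. Part (b) is Uhl's exhaustion argument, shortened by Lemma 2.

Below, $A$, $E$ and $F$ denote measurable sets of positive measure.

*Proof of (a).* We may assume $\|T\|=1$. Fix $0<\varepsilon<\frac12$ and put $m(F)=T\chi_F/\mu(F)$. We use two observations.

(i) Every operator $U$ on $L_1(E)$ has norm $\sup_{F\subseteq E}\|U\chi_F\|/\mu(F)$. This follows from the density of simple functions.

(ii) If $m(A)$ lies in an open half-space $H=\{\operatorname{Re}\varphi>\alpha\}$, then there is $E\subseteq A$ with $m(F)\in H$ for all $F\subseteq E$. Indeed, take $E=A\cap\{\operatorname{Re}g>\alpha\}$, where $g\in L_\infty(\mu)$ represents $\varphi\circ T$.

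By (i), some value of $m$ has norm greater than $1-\varepsilon$. Separate it from $(1-\varepsilon)B_Y$ by a half-space and apply (ii). This gives $A$ with $\|m(F)\|>1-\varepsilon$ for all $F\subseteq A$.

The set $\{m(F):F\subseteq A\}$ has a slice of diameter less than $\varepsilon$. Applying (ii) again gives $E\subseteq A$ with $\|m(F)-m(E)\|<\varepsilon$ for all $F\subseteq E$. Put
$$y=\frac{m(E)}{1-\varepsilon},\qquad Sf=T(f\chi_{\Omega\setminus E})+\Big(\int_Ef\,d\mu\Big)y.$$
Then $\|y\|>1$ and $S(B_{L_1})\subseteq2\,T(B_{L_1})$. By (i),
$$\|S-T\|\le\varepsilon+\frac{\varepsilon}{1-\varepsilon}\le3\varepsilon.$$

For $f\in B_{L_1}$, write $t(f)=\int_{\Omega\setminus E}|f|\,d\mu$. Then
$$\|Sf\|\le t(f)+\|y\|\,\Big|\int_Ef\,d\mu\Big|\le\|y\|-(\|y\|-1)\,t(f).$$
Since $S(\chi_E/\mu(E))=y$, we have $\|S\|=\|y\|$. If $f_j\in B_{L_1}$ and $\|Sf_j\|\to\|y\|$, the last display forces $t(f_j)\to0$ and $|\int_Ef_j\,d\mu|\to1$. So a subsequence of $(Sf_j)$ converges to $\theta y$ with $|\theta|=1$. Thus $S$ is RSE at $\chi_E/\mu(E)$. ∎

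For (b), call $T$ *representable* if $Tf=\int fg\,d\mu$ for some strongly measurable, essentially bounded $g:\Omega\to Y$. We use two classical facts, both also used in [4].

- For such an operator, $\|T\|=\|g\|_\infty$ [5, proof of Lemma III.1.4]. Hence the representable operators form a closed subspace.
- If $\mu$ is not purely atomic and every operator $L_1(\mu)\to Y$ is representable, then $Y$ has the RNP ([5, Theorem III.1.5] and [3, Theorem 2]).

*Proof of (b).* First let $S$ be RSE at $f_0$, and put $G=\{f_0\ne0\}$. If $h$ is real and measurable, $|h|\le1$ and $\int h|f_0|\,d\mu=0$, then $\|f_0\pm hf_0\|_1=1$. So $S(hf_0)=0$ by Lemma 2. By linearity,
$$S(hf_0)=\Big(\int h|f_0|\,d\mu\Big)Sf_0\qquad\text{for all }h\in L_\infty(\mu).$$
The functions $hf_0$ are dense in $L_1(G)$, so $S$ has rank at most one on $L_1(G)$.

Now fix $T\in\mathcal L(L_1(\mu),Y)$ and $\varepsilon>0$. Call $E$ *good* if $T|_{L_1(E)}$ is within $\varepsilon$ of an operator of rank at most one. We claim that every $A$ contains a good set.

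Put $T_Af=T(f\chi_A)$. If $\|T_A\|\le\varepsilon$, then $A$ itself is good. Otherwise choose an RSE operator $S$ with $\|S-T_A\|<\varepsilon/2$, and let $f_0$ and $G$ be as above. Then
$$\|T_Af_0\|>\|S\|-\varepsilon/2>\|T_A\|-\varepsilon>0.$$
So $A\cap G$ has positive measure. It is good, because $T=T_A$ on $L_1(A\cap G)$ and $S$ has rank at most one there. This proves the claim.

A maximal disjoint family $(E_i)$ of good sets is countable and, by the claim, covers $\Omega$ up to a null set. On $L_1(E_i)$ the approximating operator has the form $f\mapsto(\int fh_i\,d\mu)\,y_i$, with $\|h_i\|_\infty\|y_i\|\le\|T\|+\varepsilon$. The function $g=\sum_i\chi_{E_i}h_iy_i$ therefore represents an operator within $\varepsilon$ of $T$.

As $\varepsilon$ was arbitrary, $T$ is representable. Hence $Y$ has the RNP. ∎
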